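\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\g}{SL_2(\bC)}

\begin{document}

\title{Broken Characters and the Kauffman Bracket Skein Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented 3-manifold, cut in two by a surface $F$ of genus $g\geq 2$. An $\g$ representation of $\pi_1(M)$ consists of representations of the two pieces and an invertible intertwiner along $F$. We call it broken if the intertwiner has rank one instead, and we show that the Kauffman bracket skein module sees broken characters. Each isolated one contributes a dimension to the module over $\bC(A)$, carried by links that meet $F$ in $2g-2$ points. It also prevents the module over Laurent polynomials from being finitely generated, even if $M$ has only finitely many characters. As an application we detect acylindrical surfaces of every genus in closed hyperbolic manifolds.
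\par\mbox{}\par\noindent {\em Keywords: skein theory, character variety, incompressible surface, 3-manifold.}
\par\mbox{}\par\noindent {\em 2020 Mathematics Subject Classification:} 57K31.
\end{abstract}

\maketitle

\section{Introduction}

Bullock \cite{B} identified the Kauffman bracket skein module at $A=-1$, up to nilpotents, with the ring of $\g$ characters. He deduced that this specialization can be infinite dimensional only if the manifold contains an incompressible surface. The converse fails, since some Haken manifolds have only finitely many characters \cite{Mo} \cite{BZ}. The unspecialized module is expected to do better \cite[Problem 1.92]{Kirby}. Detcherry, Kalfagianni and Sikora \cite{DKS} conjecture that it is never finitely generated for a closed Haken manifold. As far as we know, the published evidence all comes from spheres, tori or curves of characters \cite{HP} \cite{BD} \cite{DKS}, and Kalfagianni \cite{Ka} has recently pointed out that the role of surfaces of higher genus is not understood. This paper supplies a mechanism by which the module detects them.

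Suppose that a surface $F$ of genus $g\geq2$ separates $M$. (A nonseparating surface already gives a curve of abelian characters.) A representation of $\pi_1(M)$ is a representation of each side, together with an invertible matrix intertwining the two restrictions to $F$. Replacing that matrix by one of rank one gives what we call a broken character. It is not a character of $\pi_1(M)$, and it is not required to be a limit of characters. Our main result, Theorem 5, says that an isolated broken character nevertheless defines a nonzero functional on the skein module at generic $A$. The functional kills every link meeting $F$ in fewer than $2g-2$ points. When $M$ has finitely many characters its values have poles of unbounded order at $A=-1$, so the module is not finitely generated.

There are three steps. Section 3 proves an adjunction relation. Modulo links that meet $F$ less often, a link meeting $F$ in $n\geq 2$ points is annihilated by $A^{2n}-A^{4g-4}$. A state sum shows that something does survive at the exceptional value $n=2g-2$. In Section 4 we use what survives to build a module over the skein algebra of a pair of Heegaard surfaces. Bullock's theorem confines its support to the broken characters of a thickening of $F$, and Gabber's theorem forces all of them into the support. A local computation then produces the functional. Section 5 constructs isolated broken characters. For example, they exist for almost every gluing of two manifolds that have ideal triangulations with one edge. The results are closed hyperbolic manifolds in which $F$ is acylindrical.

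We do not settle the conjecture of \cite{DKS} in general, because we cannot produce a broken character in an arbitrary Haken manifold.

Several ingredients are adapted from earlier work. The adjunction relation extends to higher genus a relation for spheres found by Hoste and Przytycki \cite{HP}. Its proof uses the Heisenberg relation in surface braid groups \cite{Bel} \cite{BPS}. The state sum is a residue of Turaev's shadow formula \cite{T2}; for other functionals on $F\times S^1$, and a basis of its skein module, see \cite{GM} and \cite{DW}. Treating the two sides of a Heegaard surface as quantized Lagrangians is the method of Gunningham, Jordan and Safronov \cite{GJS}, and our local computation is an elementary instance of the theory in \cite{KS}.

\section{Definitions and Background}

Manifolds are compact and oriented. The skein module $K(Y)$ of a 3-manifold $Y$ is the $\bC[A^{\pm1}]$-module spanned by isotopy classes of framed links, modulo
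\[ L=AL_0+A^{-1}L_\infty \quad\text{and}\quad L\amalg\bigcirc=-(A^2+A^{-2})L. \]
The smoothing $L_0$ joins the two corners swept out when the over strand turns counterclockwise. The same definition applies to tangles with prescribed endpoints. If $K(Y)$ is not finitely generated then neither are its versions over $\bZ[A^{\pm1}]$ and ${\mathbb Q}[A^{\pm1}]$.

Let $V(Y)$ be the specialization at $A=-1$, which is a commutative algebra under union of links. Let $X(Y)$ be the set of $\g$ characters of $\pi_1(Y)$ and $X^*(Y)$ the open subset of irreducible ones. For disconnected $Y$ we take products over the components.

\begin{theorem} {\rm (Bullock \cite{B}, Przytycki--Sikora \cite{PS})}
Let $Y$ be connected. Sending a knot to minus its trace identifies $V(Y)$ with the ring of conjugation invariant functions on the scheme $\Hom(\pi_1(Y),SL_2)$. In particular $V(Y)$ is finitely generated, and its maximal ideals are the points of $X(Y)$.
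\end{theorem}

To work near $A=-1$ we set
\[ R=\bC[[h]],\qquad A=-e^h,\qquad S(Y)=K(Y)\otimes R, \]
so that $S(Y)/hS(Y)=V(Y)$. For a surface $\Sigma$, stacking makes $S(\Sigma\times I)$ an algebra. Its commutator, divided by $h$, induces a Poisson bracket on $V(\Sigma\times I)$.

\begin{theorem} {\rm (Przytycki \cite{P}, Turaev \cite{T1}, Goldman \cite{Go}; see \cite{BFK})}
Let $H$ be a handlebody of genus $k\geq2$ with boundary $\Sigma$. The modules $K(\Sigma\times I)$ and $K(H)$ are free. At an irreducible character the schemes defined by $V(\Sigma\times I)$ and $V(H)$ are smooth, of dimensions $6k-6$ and $3k-3$, and the Poisson bracket on the first is nondegenerate.
\end{theorem}

Quantum integers are units in $R$, so the Jones--Wenzl idempotents are available. If $D\subset Y$ is a properly embedded disk, the usual fusion argument \cite{L} splits $S(Y)$ as a direct sum over colors $a\geq0$. The $a$-th summand is the skein module of $Y$ cut along $D$, with the $a$-th idempotent inserted at both copies of $D$. We call this {\em fusion along $D$}. Under Theorem 1 the summand becomes the space of functions in which the holonomy across $D$ enters through its $a$-th symmetric power.

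Let $\cA$ be a torsion free $R$-algebra such that $\cO=\cA/h\cA$ is a finitely generated commutative $\bC$-algebra. Call an $\cA$-module $P$ {\em admissible} if it has no $h$-torsion and $P/hP$ is finitely generated. The {\em support} of $P$ is that of the $\cO$-module $P/hP$.

\begin{theorem} {\rm (Gabber \cite{Ga})}
The radical ideal of the support of an admissible module is closed under the Poisson bracket. Thus, where ${\rm Spec}\,\cO$ is smooth and symplectic of dimension $2d$, each component of the support is coisotropic and has dimension at least $d$.
\end{theorem}

Now let $M=M_1\cup_FM_2$ be a closed connected 3-manifold, divided by a connected surface $F$ of genus $g\geq 2$ which contains the base point. Given representations $\rho_i:\pi_1(M_i)\to\g$, an {\em intertwiner} is a $2\times2$ matrix $u$ such that
\[ \rho_1(\gamma)\,u=u\,\rho_2(\gamma)\qquad\text{for all }\gamma\in\pi_1(F). \]
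If the $\rho_i$ are irreducible and have an intertwiner of rank one, we call their pair of characters a {\em broken character}. These form a closed subset
\[ B(M,F)\subset X^*(M_1)\times X^*(M_2). \]
The image and kernel of a rank one intertwiner are invariant lines. Hence one exists exactly when each $\rho_i(\pi_1(F))$ preserves a line, and the eigenvalues $\chi_i:\pi_1(F)\to\bC^*$ on these lines satisfy
\begin{equation}\label{match}
\chi_1\chi_2=1.
\end{equation}
In particular, $B(M,F)$ depends on the gluing map only through its action on homology.

\section{The Adjunction Relation}

In this section $F$ is any closed connected surface of genus $g\geq2$, and
\[ N=2g-2. \]
We begin with a functional that singles out this number.

\begin{prop}
There is a linear map $\tau:K(F\times S^1)\to\bC[A^{\pm1}]$ which vanishes on every link meeting $F\times\{1\}$ in fewer than $N$ points, and whose value on $N$ vertical circles is a unit.
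\end{prop}

\begin{proof}
Cut along $F\times\{1\}$ and project a link to $F$. Mark each passage through $F\times\{1\}$ with an arrow on the strand, pointing in the direction of increasing height. By \cite{DM} (see also \cite{DW}), isotopy is generated by the framed Reidemeister moves and two others. The first cancels adjacent opposite arrows. The second pushes an arrow forward through a crossing, so that the under strand with an arrow just before the crossing becomes the over strand with an arrow just after it.

For $j\in\bZ$ define the following units of $\bC[A^{\pm1}]((y))$:
\[ d_j=(-1)^j(A^{2j}y-A^{-2j}y^{-1}),\qquad \theta_j=(-1)^jA^{j^2}y^j. \]
A {\em labeling} of a diagram without crossings assigns an integer $j(r)$ to each region $r$, so that the labels on the two sides of each curve differ by one. Its weight is
\[ \prod_{\text{regions}} d_{j(r)}^{\,\chi(r)}\ \prod_{\text{arrows}}\frac{\theta_{j(\text{left})}}{\theta_{j(\text{right})}}. \]
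Since $\chi(F)$ is even, adding one to all labels replaces $y$ by $A^2y$ in the weight. This does not alter the coefficient of $y^0$. Let $\tau$ be the sum of these coefficients over labelings modulo constants, and extend $\tau$ to all diagrams by resolving crossings.

A trivial circle without arrows, in a region labeled $j$, contributes the factor $(d_{j+1}+d_{j-1})/d_j=-A^2-A^{-2}$. Thus $\tau$ satisfies both skein relations and is invariant under framed Reidemeister moves. Opposite arrows clearly cancel.

For the last move, let $a$ and $a'$ be the labels to the left and right of the marked strand before the crossing, and $b$ and $b'$ those after it. Joining two corners forces their labels to agree and lowers an Euler characteristic by one. So, according as the marked strand is over or under, the crossing contributes
\[ c_+=A\frac{\delta_{ba'}}{d_b}+A^{-1}\frac{\delta_{ab'}}{d_a}
\qquad\text{or}\qquad
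c_-=A^{-1}\frac{\delta_{ba'}}{d_b}+A\frac{\delta_{ab'}}{d_a}. \]
We must check that $\theta_a\theta_{b'}c_-=\theta_b\theta_{a'}c_+$. If just one of the deltas is nonzero this follows from $\theta_{j+1}\theta_{j-1}=A^2\theta_j^2$. If both are nonzero the labels are $j$ and $j+1$, and the equation reads
\[ A^{-1}d_j+Ad_{j+1}=A^{4j+2}y^2\,(Ad_j+A^{-1}d_{j+1}). \]
Both sides equal $(-1)^j(A^{-1}-A^3)A^{2j}y$. Hence $\tau$ is well defined.

With $n$ arrows, every weight has order at least $N-n$ in $y$, so $\tau$ vanishes when $n<N$. Up to framing, a vertical circle is a small counterclockwise circle with one arrow. In a region labeled $0$ it contributes
\[ (d_1\theta_1+d_{-1}\theta_{-1})/d_0=A^3(y+y^{-1}). \]
The value on $N$ such circles is the constant term of $A^{3N}(y+y^{-1})^N(y-y^{-1})^{-N}$, which is $A^{3N}$.
\end{proof}

Let $T_n$ be the skein algebra of tangles in $F\times I$ with the same $n$ framed endpoints at the top and bottom. Tangles meeting some level $F\times\{t\}$ in fewer than $n$ points span a two sided ideal $T_n'$.

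\begin{prop}
If $n\geq2$ then $A^{2n}=A^{2N}$ in $T_n/T_n'$.
\end{prop}

\begin{proof}
Put the first endpoint on the boundary of a disk $D$ and the others inside it, all framed in one direction. Framed braids in $F\times I$ are units of $T_n$. In the quotient, a half twist $\sigma$ of two adjacent strands is the scalar $A^{\pm1}$, because one of its smoothings lies in $T_n'$. A full twist of a framing is the scalar $-A^{\pm3}$.

Let $\alpha$ and $\beta$ be framed braids in which only the first point moves. In the quotient $\beta$ equals $\beta'=\sigma\beta\sigma^{-1}$, in which only the second point moves. Make the two paths transverse and let the points traverse them independently. This maps a torus to the space of framed configurations, except for one collision at each intersection of the paths. A small loop around a collision is conjugate to $\sigma^{\pm2}$, according to the sign of the intersection. Therefore
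\[ [\alpha,\beta]=[\alpha,\beta']=A^{2\epsilon\,\alpha\cdot\beta}, \]
where $\alpha\cdot\beta$ is the intersection number in $F$ and $\epsilon=\pm1$ is fixed by conventions.

Apply this to framed standard generators $\alpha_i,\beta_i$ of $\pi_1(F-{\rm int}\,D)$. The product $\prod[\alpha_i,\beta_i]$ equals $A^{2\epsilon g}$. It is also the braid in which the first point travels around $\partial D$ with constant framing, composed with a number of framing twists that does not depend on $n$. The trip around $\partial D$ is a product of $2(n-1)$ half twists of the same sign. Comparing the two expressions gives $A^{2n}=c$, where $c=\pm A^m$ is independent of $n$.

Closing up tangles and applying $\tau$ gives a linear map $T_N/T_N'\to\bC[A^{\pm1}]$ that sends the identity to a unit. Hence $c=A^{2N}$.
\end{proof}

If $F$ is embedded in the interior of $Y$, let $K_n(Y,F)\subset K(Y)$ be spanned by links meeting $F$ transversely in at most $n$ points. Applying Proposition 2 in a collar of $F$ yields the relation named in the title of this section.

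\begin{theorem}
For every $n\geq2$,
\[ (A^{2n}-A^{4g-4})\,K_n(Y,F)\subset K_{n-1}(Y,F). \]
Over $\bC(A)$ the filtration $K_n(Y,F)$ can therefore jump only at $n=0$, $1$ and $2g-2$.
\end{theorem}

\section{Broken Characters}

We return to $M=M_1\cup_FM_2$. Links now meet $F$ in an even number of points, and we show that isolated broken characters make the jump at $N=2g-2$ occur.

Choose a Heegaard splitting of each $M_i$, and stabilize so that
\[ M=H_1\cup W\cup H_2,\qquad W=G_1\,\natural\,(F\times I)\,\natural\,G_2. \]
Here $H_i$ and $G_i$ are handlebodies, $G_i$ has genus $k_i\geq2$, and the $G_i$ are attached along disks in the two ends of $F\times I$. Write $C_i=W\cap M_i$, $H=H_1\amalg H_2$ and $\Sigma=\partial W=\Sigma_1\amalg\Sigma_2$. Set
\[ \cA=S(\Sigma\times I),\qquad \cO=\cA/h\cA,\qquad d=6g-6+3k_1+3k_2. \]
Then $X^*(\Sigma)$ is symplectic of dimension $2d$. The algebra $\cA$ acts on the left on $S(W)$ and on the right on $S(H)$. Every link in $H$ can be pushed into a collar of the boundary, so $S(H)=\cA/J$ for a right ideal $J$.

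\begin{lemma}
Inclusion induces an isomorphism $\big(S(W)/JS(W)\big)[h^{-1}]\cong S(M)[h^{-1}]$.
\end{lemma}

\begin{proof}
The map $S(W)\to S(M)$ kills $JS(W)$. It is onto, and its kernel is spanned by differences $L-L'$ in which $L'$ results from sliding $L$ over a 2-handle of some $H_i$ \cite{P}. We may arrange that $L$ and $L'$ agree outside a collar of $\Sigma_i$, and meet the collar in single arcs that are isotopic through $H_i$. Just beyond the collar both links consist of two vertical strands in another copy of $\Sigma_i\times I$. The genus of $\Sigma_i$ exceeds two. So, once $h$ is inverted, Proposition 2 replaces these strands by a combination of tangles that miss a level surface. This expresses $L-L'$ as a combination of products $(z-z')w$, where $w$ is a link in $W$ and $z-z'\in J$.
\end{proof}

Let $Z\subset X^*(C_1)\times X^*(C_2)\subset X^*(\Sigma)$ consist of the pairs that have a rank one intertwiner along $F$. An irreducible representation is determined up to conjugacy by its character, so
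\[ B(M,F)=Z\cap X(H). \]

\begin{lemma}
$Z$ is irreducible and has dimension at most $d$.
\end{lemma}

\begin{proof}
By (\ref{match}), a point of $Z$ is represented by a pair that is upper triangular on $\pi_1(F)$, with first diagonal entries $\chi$ and $\chi^{-1}$. Such pairs form a subvariety of
\[ (\bC^*)^{2g}\times\bC^{2g}\times\bC^{2g}\times \g^{k_1+k_2} \]
defined by two equations, one for each copy of the surface relation. Its components have dimension at least $d+4$. Each equation is linear in one factor $\bC^{2g}$, and is nontrivial when $\chi^2\neq1$. So the part with $\chi^2\neq1$ is irreducible of dimension $d+4$. The rest has dimension $4g+3k_1+3k_2<d+4$, and so contains no component.

The four dimensional group of pairs of upper triangular matrices acts by conjugation. It preserves characters, and it has finite stabilizers on pairs of irreducible representations. Hence $\dim Z\leq d$.
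\end{proof}

Let $S_n\subset S(W)$ be the $\cA$-submodule spanned by links that meet $F$ in at most $n$ points. Define
\[ E=\big(S(W)/S_{N-2}\big)[h^{-1}], \]
and for even $n\geq N$ let $E_n$ be the image of $S_n$ in $E$. If $n\neq N$ then $A^{2n}-A^{2N}$ is $h$ times a unit of $R$, so Theorem 4 gives
\begin{equation}\label{lattice}
E_N\subset E_n\subset h^{-n}E_N\qquad\text{and}\qquad E=E_N[h^{-1}].
\end{equation}

\begin{lemma}
Each $E_n$ is admissible. The part of the support of $E_N$ in $X^*(\Sigma)$ is contained in $Z$.
\end{lemma}

\begin{proof}
Let $W'\subset W$ consist of disjoint copies of $C_1$ and $C_2$, joined by $n$ tubes that cross $F$ near the base point. Let $U\subset S(W')$ be spanned by links passing once through each tube. This $\cA$-module maps onto $E_n$. Under fusion along the cross sections of the tubes, it is the summand with all colors equal to one.

By Theorem 1, then, $U/hU$ is the space of $\g\times\g$ invariant functions
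\[ f(\rho_1,\rho_2,u_1,\ldots,u_n) \]
that are linear in each $u_j$. Here $\rho_i$ is a representation of $\pi_1(C_i)$ and $u_j$ is the holonomy across the $j$-th tube, which we may now regard as an arbitrary matrix in $M_2(\bC)$. This is a module of covariants, so it is finitely generated over $V(C_1)\otimes V(C_2)$. That ring is a quotient of $\cO$, which proves the first assertion.

Take $n=N$, and suppose that $E_N/hE_N$ has a nonzero fiber at a point of $X^*(\Sigma)$. The point is the character of a pair $(\rho_1,\rho_2)$ of irreducible representations of the $\pi_1(C_i)$. Near such a pair the quotient by conjugation is a principal $PSL_2\times PSL_2$ bundle. Since $N$ is even, the fiber of $U/hU$ is the space of all multilinear forms in $u_1,\ldots,u_N$. A nonzero functional on the fiber of $E_N/hE_N$ is thus a nonzero tensor $t\in M_2(\bC)^{\otimes N}$ that annihilates the kernel of $U\to E_N$. We use two kinds of element of this kernel.

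First, drag the $j$-th intersection of a link with $F$ around a loop $\gamma$ in $F$. This is an isotopy in $W$, and it replaces $u_j$ by $\rho_1(\gamma)u_j\rho_2(\gamma)^{-1}$ in the corresponding function. Hence $t\in {\mathcal I}^{\otimes N}$, where ${\mathcal I}$ is the space of intertwiners.

Second, add a small unknotted circle through the first two tubes to any link that passes once through each of the others. The result lies in $S_{N-2}$. Up to sign the circle is the function $\tr(u_1\,{\rm adj}\,u_2)$, the polarized determinant. Hence the contraction of $t$ with this bilinear form is zero.

Every pencil of complex matrices has a singular member. If ${\mathcal I}$ contained no matrix of rank one, it would therefore be spanned by an invertible $u$. The contraction of $u^{\otimes N}$ is $2\det(u)\,u^{\otimes(N-2)}$, which is not zero. So the point lies in $Z$.
\end{proof}

\begin{prop}
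The part of the support of $E_N$ in $X^*(\Sigma)$ is exactly $Z$.
\end{prop}

\begin{proof}
By Lemmas 2 and 3 and Theorem 3, it is enough to show that this part is not empty.

Fusion along the two disks that cut off $G_1$ and $G_2$ gives
\[ S(W)=\bigoplus_{a,b}S(G_1;a)\otimes S(F\times I;a,b)\otimes S(G_2;b). \]
Project to the summand $a=b=N$, close up the middle tangle in $F\times S^1$, and apply $\tau$ to it. This defines a map
\[ \lambda:S(W)\to P=S(G_1;N)\otimes S(G_2;N). \]
The module $P$ is the summand of color $N$ in the skein module of the handlebody $G=G_1\natural G_2$. It is torsion free, and $P/hP$ is a subspace of the domain $V(G)$. This subspace is not zero. Indeed, the product of a generator of $\pi_1(G_1)$ and a generator of $\pi_1(G_2)$ has a trace whose $(N/2)$-th power has a nonzero component of color $N$.

Fusion does not affect intersections with $F$, so Proposition 1 implies $\lambda(S_{N-2})=0$. The $N$-th idempotent is congruent to the identity modulo $T_N'$, so Proposition 1 also implies $\lambda(S_N)=P$. Thus $\lambda$ induces a surjection $E_N/hE_N\to P/hP$.

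Choose loops $a_i$ and $b_i$ in $\Sigma_i\cap G_i$ that represent two free generators of $\pi_1(G_i)$, and let
\[ \delta=(\tr[a_1,b_1]-2)(\tr[a_2,b_2]-2)\in\cO. \]
The surjection commutes with $\delta$, which is represented by links in the $G_i$. As $\delta$ is a nonzero element of the domain $V(G)$, no power of it annihilates $P/hP$. So no power annihilates $E_N/hE_N$, and the support contains a point where $\delta\neq0$. Such a point lies in $X^*(\Sigma)$.
\end{proof}

Fix an isolated point $x$ of $B(M,F)$, and let ${\mathfrak m}\subset\cA$ be the preimage of its maximal ideal in $\cO$. A hat will denote ${\mathfrak m}$-adic completion. In the Noetherian ring $\cA/h^k\cA$ the ideal ${\mathfrak m}$ is generated by a centralizing sequence beginning with $h$. It therefore has the Artin--Rees property \cite[Section 4.2]{MR}, and completion is exact on finitely generated modules. Apply this to
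\[ 0\to P/h^kP\stackrel{h}{\to}P/h^{k+1}P\to P/hP\to0 \]
and take the limit over $k$. For admissible $P$ we find that $\widehat P$ is torsion free, and that $\widehat P/h\widehat P$ is the completion of $P/hP$ at $x$.

\begin{lemma}
There are elements $p_1,\ldots,p_d,q_1,\ldots,q_d$ of $\widehat\cA$ with the following properties.
\begin{enumerate}
\item Modulo $h$ they are formal coordinates at $x$, and the $p_i$ define $X(H)$.
\item They commute with one another, except that $[p_i,q_i]=h$.
\item The image of $J$ lies in $\sum p_i\widehat\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorems 2 and 3, $X(H)$ is a smooth Lagrangian at $x$. Choose formal Darboux coordinates adapted to it. The quantum Darboux theorem (see \cite{BK}) lifts them to elements satisfying (1) and (2).

The completion of $S(H)$ is torsion free and reduces to $\bC[[q]]$ modulo $h$. It is therefore freely generated over $\bC[[q,h]]$ by the empty link. Write $\emptyset\cdot p_i=\emptyset\cdot f_i$ with $f_i\in h\bC[[q,h]]$. The commutators $[p_i-f_i,p_j-f_j]$ lie in $\bC[[q,h]]$ and annihilate $\emptyset$, so they vanish. Replace $p_i$ by $p_i-f_i$. Every element of $\widehat\cA$ is congruent modulo $\sum p_i\widehat\cA$ to an element of $\bC[[q,h]]$, so this right ideal is now the annihilator of $\emptyset$.
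\end{proof}

Set $Q_n=\widehat E_n/\sum p_i\widehat E_n$. By (\ref{lattice}) we have $\widehat E_N\subset\widehat E_n\subset h^{-n}\widehat E_N$. The spaces $Q_n[h^{-1}]$ are thereby identified with a single vector space $Q(x)$ over $\bC((h))$.

\begin{lemma}
Each $Q_n$ is finitely generated over $R$, the map $E_n\to Q_n$ is onto, and $Q(x)\neq0$.
\end{lemma}

\begin{proof}
Let $\cP$ be the commutative subring $\bC[[p_1,\ldots,p_d,h]]$ of $\widehat\cA$. By Proposition 3, $x$ is an isolated point of the intersection of $X(H)$ with the support of $E_N$. Hence $\widehat E_N\neq0$ and $Q_N/hQ_N$ is finite dimensional. By the complete form of Nakayama's lemma $\widehat E_N$ is finitely generated over $\cP$. So is each $\widehat E_n$, and the first assertion follows. The space $Q_n/hQ_n$ is a quotient of finite length of the completion of $E_n/hE_n$, so $E_n$ maps onto it. Nakayama's lemma gives the second assertion.

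Suppose that $f\in\cP$ annihilates $\widehat E_N$. Then so does $[f,q_i]=h\,\partial f/\partial p_i$. As there is no $h$-torsion, the annihilator is closed under division by $h$ and under the derivatives $\partial/\partial p_i$. These operations convert any nonzero power series into a unit, so the annihilator is zero. A faithful finitely generated module has a nonzero fiber at every prime ideal, and the fiber of $\widehat E_N$ at $(p_1,\ldots,p_d)$ is $Q(x)$.
\end{proof}

We can now assemble the main result.

\begin{theorem}
Let $M$ be a closed connected oriented 3-manifold, separated by a connected surface $F$ of genus $g\geq2$.
\begin{enumerate}
\item Over $\bC(A)$, the quotient $K(M)/K_0(M,F)$ is spanned by links meeting $F$ in exactly $2g-2$ points. Its dimension is at least the number of isolated points of $B(M,F)$.
\item If some isolated point of $B(M,F)$ is not in the closure of the image of $X(M)$, then $K(M)$ modulo torsion is not finitely generated.
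\item If $B(M,F)$ has an isolated point, then $K(M)$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
For each isolated point $x$ the map $S(W)\to E\to Q(x)$ kills $JS(W)$, by Lemma 4. By Lemma 1 it descends to a map
\[ \Theta_x:S(M)\to Q(x). \]
Any link can be pushed into $W$ without changing its intersection with $F$, so $\Theta_x$ kills links that meet $F$ in fewer than $N$ points.

(1) The first claim follows from Theorem 4. By the Chinese remainder theorem $E_N$ maps onto the sum, over all isolated $x$, of the spaces $Q_N/hQ_N$. Hence it maps onto the sum of the modules $Q_N$. The $\Theta_x$ therefore map $S(M)[h^{-1}]$ onto $\bigoplus_xQ(x)$, and each summand is nonzero by Lemma 5.

(2) Let $x$ be such a point. Choose $s\in\cO$ with $s(x)\neq0$, vanishing both on the image of $X(M)$ and on the complement of $X^*(\Sigma)$. By Theorem 1, a maximal ideal of $V(W)/JV(W)$ is a character of $W$ whose restriction to $\Sigma$ lies in $X(H)$. If that restriction is in $X^*(\Sigma)$ then the character extends to $M$. So $s$ lies in every maximal ideal, and is nilpotent in $V(W)/JV(W)$. After replacing $s$ by a power and lifting it to $\cA$, we have
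\[ s\,S(W)\subset JS(W)+hS(W). \]

Fix $n$. Since $E_n/hE_n$ is finitely generated, there is an $m\geq n$ such that $s$ annihilates the $\cO$-linear map
\[ E_n/hE_n\to E_m/(JE_m+hE_m). \]
But $s$ is a unit at $x$, so the induced map $Q_n/hQ_n\to Q_m/hQ_m$ is zero. By Lemma 5 the image of $Q_n$ in $Q(x)$ is $\Theta_x(S_n)$, and likewise for $m$. It follows that $\Theta_x(S_n)\subset h\,\Theta_x(S_m)$.

Thus the image of $\Theta_x$ is a nonzero $R$-module equal to $h$ times itself, and it cannot be finitely generated. It is spanned over $R$ by the image of $K(M)$, and $\Theta_x$ kills the torsion of $K(M)$.

(3) If $X(M)$ is infinite then $V(M)$ is infinite dimensional and we are done. Suppose that $X(M)$ is finite, and let an isolated point $x$ be represented by $(\rho_1,\rho_2)$ with rank one intertwiner $u$. If $x$ came from a character of $M$ there would also be an invertible intertwiner $v$. For all but finitely many $t\in\bC$ the pair
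\[ \big(\rho_1,\ (v+tu)\rho_2(v+tu)^{-1}\big) \]
would then define an irreducible representation of $\pi_1(M)$. No two of these are conjugate, since both $\rho_i$ are irreducible. This contradicts the finiteness of $X(M)$, so (2) applies.
\end{proof}

\section{An Application}

Theorem 5 reduces the detection of $F$ to solving equation (\ref{match}) in the torus $H^1(F;\bC^*)$, which has dimension $2g$. Each side should contribute a Lagrangian subvariety, and two of these should usually meet. We prove two statements of this kind.

Call a manifold {\em small} if it is irreducible and every closed incompressible surface in it is boundary parallel. For small pieces, one representation on each side is enough.

\begin{theorem}
Suppose that each $M_i$ is small and has an irreducible $\g$ representation that is reducible on $\pi_1(F)$. Then there are disjoint curves $c_1,\ldots,c_g$ in $F$ with the following property. If $M'$ is obtained by regluing with $n_j$ Dehn twists along each $c_j$, and all $|n_j|$ are large, then $B(M',F)$ has an isolated point. Consequently $K(M')$ is not finitely generated.
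\end{theorem}

\begin{proof}
The argument of Lemma 2 shows that the points of $X^*(C_i)$ that are reducible on $F$ form an irreducible variety of dimension $4g-3+3k_i$. Intersect it with $X(H_i)$, which has codimension $3g-3+3k_i$ in the smooth variety $X^*(\Sigma_i)$. By hypothesis the intersection is not empty. So the points of $X^*(M_i)$ that are reducible on $F$ form a set of dimension at least $g$.

Let $\Lambda_i\subset H^1(F;\bC^*)$ be the constructible set of their eigenvalues $\chi_i$. Each $\chi_i$ comes from only finitely many characters. Otherwise there would be a curve in $X(M_i)$ with constant restriction to $F$, and hence a closed incompressible surface that is not boundary parallel \cite[2.2.1, 2.3.1]{CS}. So $\dim\Lambda_i\geq g$. By Poincar\'e duality, the cup product vanishes on the image of $H^1(M_i;{\rm Ad}\,\rho_i)$ in $H^1(F;{\rm Ad}\,\rho_i)$. On upper triangular cocycles it is twice the cup product of their diagonal entries. Hence $\Lambda_i$ is isotropic, and has dimension exactly $g$.

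Let $\overline\Lambda_i$ be the closure of $\Lambda_i\cup\Lambda_i^{-1}$. Choose smooth irreducible $g$-dimensional sets $U_1\subset\Lambda_1$ and $U_2\subset\Lambda_2^{-1}$, with $U_i$ Zariski open in $\overline\Lambda_i$. Rational Lagrangians are Zariski dense among complex ones. So there is a standard basis of curves $c_j,b_j$ such that the functions $a_j=\chi(c_j)$ map both $U_i$ dominantly to $(\bC^*)^g$. Near a generic point of $(S^1)^g$, each $U_i$ has a branch on which the $\chi(b_j)$ are holomorphic functions of $a$.

Twisting multiplies $\chi(b_j)$ on the second branch by $a_j^{n_j}$. Writing $a_j=e^{i\phi_j}$, the branches meet where
\[ \phi_j=\big(2\pi m_j+\beta_j(\phi)\big)/n_j,\qquad j=1,\ldots,g. \]
The $\beta_j$ are fixed holomorphic functions and the $m_j$ are arbitrary integers. For large $|n_j|$ and suitable $m_j$, the right side is a contraction of a small polydisk. Its fixed point gives a point $\chi\in U_1\cap U_2$ that is isolated in $\overline\Lambda_1\cap\overline\Lambda_2$. By symmetry $\chi^{-1}$ is isolated too. Only finitely many broken characters lie over these two points, so each of them is isolated.
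\end{proof}

Geometry gives a stronger conclusion. Let $Y$ have connected boundary of genus $g\geq2$ and an ideal triangulation. Give each tetrahedron a shape in the upper half plane, so that the product of the shapes around every edge is one. The angle around an edge may be any positive multiple of $2\pi$. Developing gives a representation in $PSL_2(\bC)$ for which $\pi_1(\partial Y)$ fixes the vertex $\infty$. We call the shapes a {\em branched cusp structure} if this representation lifts to $\g$ and $\pi_1(\partial Y)$ acts on $\bC$ by isometries. Complex conjugation shows that the existence of such a structure does not depend on the orientation of $Y$.

\begin{ex}
{\rm For every $g\geq2$ there are manifolds with an ideal triangulation consisting of $g$ tetrahedra and a single edge. They are hyperbolic, with connected geodesic boundary of genus $g$ \cite{FMP}. Give every tetrahedron the shape $e^{i\pi/3}$. The angle around the edge is $2\pi g$, and the boundary triangles are equilateral. The group $H^2(Y;\bZ/2)\cong H_1(Y,\partial Y;\bZ/2)$ is generated by the edge, which is killed by any face. So the representation lifts, and we have a branched cusp structure.}
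\end{ex}

\begin{theorem}
Let $M_1$ and $M_2$ have branched cusp structures and boundaries of the same genus. Fix norms on the groups $H_1(\partial M_i;\bR)$. For each $m\geq1$ there is a constant $C$ with the following property. If the gluing map $\varphi$ satisfies
\[ |a|+|\varphi_*a|>C\qquad\text{for all nonzero }a\in H_1(\partial M_1;\bZ), \]
then $M=M_1\cup_\varphi M_2$ has at least $m$ isolated broken characters.
\end{theorem}

\begin{proof}
We first deform a single piece $Y$. In each tetrahedron use the logarithms of $z$ and $z'=1/(1-z)$ as conjugate symplectic coordinates, centered at the given shapes. The edge equations are real linear equations in these coordinates, and the logarithms of the boundary eigenvalues are real linear functions. By \cite[Theorem 4.1]{N}, which extends \cite{NZ} to boundaries of any genus, the edge equations define a coisotropic subspace. Moreover, the logarithms of the eigenvalues identify its symplectic reduction with $H^1(\partial Y;\bC)$, equipped with a fixed nonzero real multiple of the intersection form $\omega$.

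The relations $z'=1/(1-z)$ define a Lagrangian. It is {\em definite}, in the sense that pairing a tangent vector with its conjugate gives $i$ times a definite Hermitian form. This holds because ${\rm Im}\,z/(1-z)>0$ in every tetrahedron. A definite Lagrangian meets no complexified real isotropic subspace except in zero. It is therefore transverse to our coisotropic subspace, and the intersection injects into the reduction as a definite Lagrangian.

It follows that the nearby solutions form a $g$-dimensional complex manifold. It is embedded in $H^1(\partial Y;\bC)$ by $\log(\chi/\chi^0)$, where $\chi^0$ is the original boundary eigenvalue. Its tangent space contains no nonzero real vector, so the image is a graph
\[ \{\Gamma(\xi)+i\xi\} \]
over a neighborhood of zero in $H^1(\partial Y;\bR)$. The Lagrangian condition says that $\omega(\Gamma(\xi),\,\cdot\,)=df(\xi)$ for a function $f$ with $f(0)=0$, and definiteness says that $f$ has a definite Hessian. Its sign is the same for every $Y$ with the boundary orientation. Fixing the sign of $\omega$ accordingly, we may assume that $f$ is strictly convex on a closed ball $\Omega$, with its minimum at zero.

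At the original structure $\pi_1(\partial Y)$ fixes no point of $\bC$. Otherwise the distance from that point to the developing map would attain a maximum on $\partial Y$, which is impossible for an open map. So $\infty$ is the only fixed point. Since $\pi_1(Y)$ moves $\infty$ to the other vertices of a tetrahedron, the representation is irreducible. Every nearby representation is irreducible as well, and has at most two lines invariant under the boundary group, each close to $\infty$. Such a line determines an equivariant placement of the vertices, and hence shapes close to the original ones. Choose $\varepsilon>0$ so small that, for parameters with $f\leq\varepsilon$, all of these shapes have parameters in the interior of $\Omega$.

Now glue. The two intersection forms on $H^1(F;\bR)$ are opposite, and $|\chi_1^0\chi_2^0|=1$. So (\ref{match}) becomes
\[ df_1(\xi_1)=df_2(\xi_2)\qquad\text{and}\qquad \xi_1+\xi_2=v, \]
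where $v$ ranges over a coset of $2\pi H^1(F;\bZ)$. For each $v$ these are the critical point equations of the strictly convex function $f_1(\xi_1)+f_2(v-\xi_1)$. Hence there are only finitely many solutions in $\Omega_1\times\Omega_2$. By the choice of $\varepsilon$, each solution with $f_1,f_2\leq\varepsilon$ gives an isolated point of $B(M,F)$. At most four solutions give the same point.

Let $D_i$ be a ball about zero on which $f_i<\varepsilon/2$. If $v\in D_1+D_2$ then the convex function has a minimum less than $\varepsilon$, and this minimum is such a solution. The support function of $D_1+D_2$ at a homology class $a$ is at least a fixed positive multiple of $|a|+|\varphi_*a|$. By the transference theorem of the geometry of numbers \cite[Chapter XI]{Ca}, the covering radius of $2\pi H^1(F;\bZ)$ with respect to $D_1+D_2$ is then $O(1/C)$, uniformly in $\varphi$. For large $C$ the body $D_1+D_2$ contains $4m$ points of every coset.
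\end{proof}

The hypothesis on $\varphi$ only forbids it to carry one of finitely many nonzero homology classes to one of finitely many others. By Thurston's hyperbolization theorem, any gluing of two hyperbolic manifolds along connected geodesic boundaries is hyperbolic. Combining Example 1 with Theorems 5 and 7 therefore gives the following.

\begin{cor}
Let $M_1$ and $M_2$ have ideal triangulations with one edge and $g\geq2$ tetrahedra, and let $m\geq1$. Glue them by any orientation reversing map that avoids a certain finite list of coincidences in homology. The result $M$ is closed and hyperbolic, and contains an acylindrical surface $F$ of genus $g$. The module $K(M)$ is not finitely generated, and over $\bC(A)$ the links disjoint from $F$ span a subspace of codimension at least $m$.
\end{cor}

\end{document}
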